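# A short proof of the conditional decidability of the $p$-adic Skolem Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacik, Ouaknine, Purser and Worrell proved that the $p$-adic zeros of a linear recurrence sequence are computable. The output of their algorithm is always correct, and termination follows from the $p$-adic Schanuel conjecture. We give a shorter proof of the full theorem. It rests on one transcendence-degree inequality, which turns out to be an equality, and on a three-step subdivision procedure. It needs no resultants, no factorisation of multivariate polynomials, and no search for zeros in extensions of $\mathbb Q_p$.

## 1. Introduction

### 1.1 The theorem

Let $p$ be a prime. Regard $\overline{\mathbb Q}$ as a subfield of $\mathbb C_p$, normalise the absolute value by $|p|=1/p$, and put

$$\mathcal O=\{x\in\mathbb C_p:|x|\le 1\},\qquad E=\{x\in\mathbb C_p:|x|<p^{-1/(p-1)}\},\qquad U=1+E .$$

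The map $\exp:E\to U$ is a group isomorphism with inverse $\log$ [Ro, §5.4]. In particular, $U$ is torsion-free. For $\alpha\in U$, the function $\alpha^x=\exp(x\log\alpha)$ is a power series in $x$ that has coefficients in $\mathcal O$ and converges on $\mathcal O$.

> **The $p$-adic Schanuel conjecture $(\mathrm S_p)$.** If $w_1,\dots,w_n\in E$ are linearly independent over $\mathbb Q$, then $\mathbb Q(w_1,\dots,w_n,\exp w_1,\dots,\exp w_n)$ has transcendence degree at least $n$.

Let $u$ be an integer sequence given by initial values and a recurrence

$$u_{n+d}=a_{d-1}u_{n+d-1}+\dots+a_0u_n,\qquad a_i\in\mathbb Z,\quad p\nmid a_0 .$$

Write $u_n=\sum_i q_i(n)\lambda_i^n$, where the $\lambda_i$ are the characteristic roots and $q_i\in\overline{\mathbb Q}[X]$. Since $p\nmid a_0$, the $\lambda_i$ are units in a finite extension of $\mathbb Q_p$. Hence some $N\ge1$, which can be found by trial, satisfies $\lambda_i^N\in U$ for all $i$. For $0\le \ell<N$, the *interpolant*

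$$f_\ell(x)=\sum_i q_i(Nx+\ell)\,\lambda_i^\ell\,(\lambda_i^N)^x$$

satisfies $f_\ell(n)=u_{Nn+\ell}$ for $n\in\mathbb N$.

The *$p$-adic zeros* of $u$ are the zeros of the $f_\ell$ in $\mathbb Z_p$. The problem $\mathtt{SP}(\mathbb Z_p)$ asks whether there is one. The problem $\mathtt{FSP}(\mathbb Z_p)$ asks for exact representations of all of them, so that they can be counted and approximated to any precision.

**Theorem 1.** *There is an algorithm that, given $u,p,N,\ell$ as above, either reports that $f_\ell$ is identically zero or returns finitely many disjoint classes $a+p^k\mathbb Z_p$ such that:*

- *each class contains exactly one zero of $f_\ell$, and every zero of $f_\ell$ in $\mathbb Z_p$ lies in one of them;*
- *from its class, one can compute the order of a zero and any number of its $p$-adic digits.*

*The output is unconditionally correct. The algorithm terminates if $(\mathrm S_p)$ holds.*

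Thus, under the $p$-adic Schanuel conjecture, $\mathtt{SP}(\mathbb Z_p)$ is decidable and $\mathtt{FSP}(\mathbb Z_p)$ is computable. This is the main theorem of [BOPW]. Repeated characteristic roots, degenerate sequences, ramified primes and $p=2$ are all allowed.

### 1.2 Previous proofs

To my knowledge, two proofs are known.

Mariaule [Ma] proved that the theory of the $p$-adic exponential ring is decidable under the $p$-adic Schanuel conjecture. He uses effective model completeness and a desingularisation theorem. As [BOPW] observe, an in-principle decision procedure for $\mathtt{SP}(\mathbb Z_p)$ follows.

The simpler proof is the direct one of Bacik, Ouaknine, Purser and Worrell [BOPW]. I refer to its corrected arXiv version, which repairs the key lemma of the conference version. The difficulty is that a multiple zero cannot be certified by approximation. Their §3.2 shows that multiple zeros of an irreducible exponential polynomial are rational. Their §3.3 finds the zeros of each irreducible factor in an extension of $\mathbb Q_p$, and then decides which of them lie in $\mathbb Z_p$.

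Bacik [Ba] later gave a different algorithm for the related Simultaneous Skolem Problem. For the computation of $p$-adic zeros he refers to [BOPW].

### 1.3 What is new

The theorem is due to [BOPW]. The contribution here is a proof that removes the two longest parts of theirs.

1. **Multiple zeros need no elimination theory.** In [BOPW], the polynomial, its derivative and a possible linear relation between logarithms are combined by iterated resultants. A case analysis on divisibility shows that these resultants are non-zero. Here one inequality shows that the ideal of relations at an irrational zero is principal. It then suffices to exhibit *any* element of that ideal with a simple zero. The troublesome linear relation supplies such an element directly, namely a binomial. If there is no linear relation, a short Taylor expansion does the job, and the same expansion gives the orders of the rational zeros.

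2. **Membership in $\mathbb Z_p$ is automatic.** If a disc in $\mathbb C_p$ with integer centre contains only one zero of $f_\ell$, that zero lies in $\mathbb Z_p$. So one search over integer residue classes, applied to the squarefree part, is enough. This removes the factorisation into irreducibles, the searches in an extension field, the treatment of zeros shared by several factors, and the whole second phase of the algorithm in [BOPW].

I keep three ideas from [BOPW]: applying $(\mathrm S_p)$ to the numbers $\log\alpha_i$ and $t\log\alpha_i$; using unique factorisation to show that these satisfy at most one independent linear relation; and combining zero counts in discs with a search for rational zeros. No result of [BOPW] is assumed.

There are also archimedean precedents, for functions $\sum P_i(x)e^{\beta_ix}$ with algebraic $\beta_i$. Fischler and Rivoal [FR] use Schanuel's conjecture to attach a minimal equation to a zero, and they separate zeros of binomials from the others. Squarefree parts are used in that setting in [RA, Corollary 2.1].

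## 2. Preparation

### 2.1 Standard tools

We compute exactly with algebraic numbers and their $p$-adic absolute values [Co]. Concretely, we work in a number field with a chosen prime above $p$, and extend both whenever a root is adjoined. We also use polynomial gcds and the following two results.

**Multiplicative relations** [Mas]. Given non-zero algebraic numbers $\mu_1,\dots,\mu_h$, one can compute generators of the lattice $\{e\in\mathbb Z^h:\prod\mu_i^{e_i}=1\}$. (This is also used in [BOPW]. Section 5 shows how to avoid it.)

**Weierstrass preparation** [BGR, §5.2.2]. Let $K$ be $\mathbb Q_p$ or $\mathbb C_p$. Let $\sum c_jy^j\in K[[y]]$ be non-zero, with $c_j\to0$, and let $n$ be the largest index at which $|c_j|$ is maximal. Then the series is the product of a monic polynomial $W\in K[y]$ of degree $n$ with all roots in $\mathcal O$, and a series that converges and has no zero on $\mathcal O$. In particular, it has exactly $n$ zeros in $\mathcal O$, counted with multiplicity.

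### 2.2 Polynomial form

Fix $\ell$ and write $f=f_\ell$. The $\lambda_i^N$ generate a subgroup of $U$, which is free abelian because $U$ is torsion-free. From the lattice of relations, compute a basis $\alpha_1,\dots,\alpha_s$ of this subgroup, where $s\ge0$.

The numbers $L_i=\log\alpha_i$ are linearly independent over $\mathbb Q$, and their exponentials are algebraic. Therefore

$$(\mathrm S_p)\ \Longrightarrow\ L_1,\dots,L_s\text{ are algebraically independent over }\overline{\mathbb Q}. \tag{1}$$

Put

$$R=\overline{\mathbb Q}[X,Z_1^{\pm1},\dots,Z_s^{\pm1}],\qquad \gamma(x)=(x,\alpha_1^x,\dots,\alpha_s^x),$$

and for $G\in R$ write $\widehat G(x)=G(\gamma(x))$. Expressing each $\lambda_i^N$ in the basis gives an explicit $P\in R$ with $f=\widehat P$.

The sequences $n^j\mu^n$, for distinct pairs $(j,\mu)$ with $\mu\ne0$, are linearly independent. So $f$ is identically zero exactly when $P=0$. In that case we report it and stop. From now on $P\ne0$.

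### 2.3 Counting zeros

*Given $G\in R$ with $\widehat G\not\equiv0$, and integers $a$ and $k\ge1$, we can compute the number of zeros of $\widehat G$ in $a+p^k\mathcal O$, counted with multiplicity.*

To see this, write $\widehat G(a+p^ky)=\sum c_jy^j$. Then $|c_j|\le Mp^{-j}$, where $M$ is the largest absolute value of a coefficient of $G$. Each $c_j$ is an explicit polynomial in the $L_i$ over $\overline{\mathbb Q}$, so it can be approximated by truncating the logarithm series.

For any rational $\varepsilon>0$, we can therefore compute a polynomial in $\overline{\mathbb Q}[y]$ that agrees with $\sum c_jy^j$ to within $\varepsilon$ in every coefficient. Halve $\varepsilon$ until some coefficient of this polynomial has absolute value greater than $\varepsilon$. By the ultrametric inequality, the polynomial and the series then have the same Weierstrass index $n$. This is the required number.

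## 3. Multiple zeros

For $t\in\mathcal O$, put

$$I_t=\{G\in R:\widehat G(t)=0\},\qquad F_t=\overline{\mathbb Q}(t,\alpha_1^t,\dots,\alpha_s^t).$$

Thus $I_t$ is a prime ideal, and $F_t$ is the fraction field of $R/I_t$.

For non-zero $G\in R$, let $\operatorname{ord}_t\widehat G$ be the order of vanishing of $\widehat G$ at $t$. Let $\operatorname{mult}_tG$ be the least $m\ge0$ such that some partial derivative of $G$ of order $m$ is non-zero at the point $\gamma(t)$.

If $t=b/c\in\mathcal O$ is rational, with $c\ge1$, then $\alpha_i^t$ is the unique solution in $U$ of $Y^c=\alpha_i^b$. So for rational $t$ we have $F_t=\overline{\mathbb Q}$, and we can compute $\gamma(t)$ and $\operatorname{mult}_tG$ exactly.

**Lemma 2.** *For non-zero $G\in R$ and $t\in\mathcal O$, we have $\operatorname{ord}_t\widehat G\ge\operatorname{mult}_tG$. Equality holds if $L_1,\dots,L_s$ are algebraically independent over $F_t$.*

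*Proof.* Let $m=\operatorname{mult}_tG$ and $z_i=\alpha_i^t$. The Taylor expansion of $G$ at $\gamma(t)$ begins with a non-zero homogeneous polynomial $H$ of degree $m$, with coefficients in $F_t$. Since

$$\gamma(t+y)-\gamma(t)=y\,(1,z_1L_1,\dots,z_sL_s)+O(y^2),$$

we obtain

$$\widehat G(t+y)=H(1,z_1L_1,\dots,z_sL_s)\,y^m+O(y^{m+1}).$$

This gives the inequality. As $H$ is homogeneous and all $z_i\ne0$, the polynomial $H(1,z_1Y_1,\dots,z_sY_s)\in F_t[Y_1,\dots,Y_s]$ is non-zero. So the coefficient of $y^m$ is non-zero when the $L_i$ are algebraically independent over $F_t$. ∎

**Lemma 3.** *Assume $(\mathrm S_p)$. Let $t\in\mathcal O\setminus\mathbb Q$ satisfy $I_t\ne0$. Then $I_t$ is generated by one irreducible element $\Pi$, and $t$ is a simple zero of $\widehat\Pi$.*

*Proof.* Write $F=F_t$ and $L=(L_1,\dots,L_s)$. Let $\Lambda=\mathbb ZL_1+\dots+\mathbb ZL_s$, and let $r$ be the rank of $\Lambda\cap t\Lambda$.

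*Step 1: $r\le1$ and $\operatorname{trdeg}_FF(L)\le s-r$.* This is clear if $r=0$. Otherwise there are non-zero $A,B\in\Lambda$ with

$$A=tB. \tag{2}$$

By (1), $\mathbb Q[L]$ is a polynomial ring. In it, $A$ and $B$ are linear forms, and they are not proportional because $t\notin\mathbb Q$. If also $A'=tB'$ with $A',B'\in\Lambda$, then $A'B=AB'$. So $A$ divides $A'$, that is, $A'\in\mathbb QA$. Hence $r=1$.

Moreover, (2) is a linear relation among the $L_i$ with coefficients in $F$. It is non-trivial because $B\ne0$ and $t\notin\mathbb Q$. Hence $\operatorname{trdeg}_FF(L)\le s-1$.

*Step 2: $I_t$ is principal.* The group $\Lambda+t\Lambda\subset E$ has rank $2s-r$. Its elements and their exponentials all lie in $F(L)$. Also $\operatorname{trdeg}_{\mathbb Q}F\le s$, since $I_t\ne0$. So $(\mathrm S_p)$ and Step 1 give

$$2s-r\ \le\ \operatorname{trdeg}_{\mathbb Q}F+\operatorname{trdeg}_FF(L)\ \le\ s+(s-r).$$

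The two ends agree, and therefore

$$\operatorname{trdeg}_{\mathbb Q}F=s,\qquad \operatorname{trdeg}_FF(L)=s-r. \tag{3}$$

The ring $R$ is a finitely generated $\overline{\mathbb Q}$-algebra of dimension $s+1$ and a unique factorisation domain. By (3), the prime ideal $I_t$ has height one, so it is generated by an irreducible element $\Pi$ [Ha, I.1.8A and I.1.12A].

*Step 3: the zero is simple.* Every element of $I_t$ is a multiple of $\Pi$. So it suffices to find one $G\in I_t$ with $\operatorname{ord}_t\widehat G=1$.

If $r=1$, write $B=\sum b_iL_i$ in (2) and take

$$G=Z_1^{b_1}\cdots Z_s^{b_s}-\exp A .$$

This lies in $R$, because $\exp A$ is a Laurent monomial in the $\alpha_i$. The function $\widehat G(x)=\exp(xB)-\exp A$ vanishes at $t$, and its derivative there is $B\exp A\ne0$.

If $r=0$, let $G$ be a non-zero element of $I_t\cap\overline{\mathbb Q}[X,Z_1,\dots,Z_s]$ of least total degree. It is not constant, so it has a non-zero first partial derivative. This derivative has smaller degree and so is not in $I_t$. Thus $\operatorname{mult}_tG=1$. By (3), the $L_i$ are algebraically independent over $F$, so Lemma 2 gives $\operatorname{ord}_t\widehat G=1$. ∎

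**Corollary 4.** *Assume $(\mathrm S_p)$. Let $Q\in R$ be non-zero and squarefree, and let $t\in\mathcal O$ be a zero of $\widehat Q$ of order $n\ge2$. Then $t\in\mathbb Q$ and $\operatorname{mult}_tQ=n$.*

*Proof.* Suppose $t\notin\mathbb Q$. By Lemma 3, $Q=\Pi Q_1$ with $I_t=(\Pi)$. As $Q$ is squarefree, $Q_1\notin I_t$. Then $n=\operatorname{ord}_t\widehat\Pi=1$, a contradiction. So $t\in\mathbb Q$ and $F_t=\overline{\mathbb Q}$. Now (1) and Lemma 2 give $\operatorname{mult}_tQ=n$. ∎

## 4. The algorithm: proof of Theorem 1

Multiply $P$ by a monomial in the $Z_i$ to obtain an ordinary polynomial $P_0$. Compute its squarefree part

$$Q=P_0\big/\gcd\bigl(P_0,\ \partial_XP_0,\ \partial_{Z_1}P_0,\dots,\partial_{Z_s}P_0\bigr).$$

In $R$, the element $Q$ divides $P$, and $P$ divides a power of $Q$. So $\widehat Q$ and $f$ have the same set of zeros in $\mathcal O$.

Call $\mathrm{Isolate}(a,1)$ for $a=0,\dots,p-1$, where the procedure is as follows.

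> **$\mathrm{Isolate}(a,k)$.**
>
> 1. Compute the number $n$ of zeros of $\widehat Q$ in $D=a+p^k\mathcal O$, counted with multiplicity. If $n=0$, return.
> 2. If $n=1$, or if $\operatorname{mult}_qQ=n$ for some rational $q=b/c\in D$ with $-k\le b\le k$ and $1\le c\le k$, output $a+p^k\mathbb Z_p$ and return.
> 3. Call $\mathrm{Isolate}(a+jp^k,\,k+1)$ for $j=0,\dots,p-1$.

Step 1 is effective by §2.3. Step 2 is a finite computation with algebraic numbers.

**Correctness (unconditional).** Suppose the algorithm halts. The classes $a+p^k\mathbb Z_p$ at which it returns in step 1 or step 2 partition $\mathbb Z_p$. Those from step 1 contain no zero of $f$.

Consider a class output in step 2. Then $\widehat Q$ vanishes at exactly one point $t$ of $D$. This is clear if $n=1$. Otherwise Lemma 2 gives $\operatorname{ord}_q\widehat Q\ge n$, so $q$ accounts for all $n$ zeros. In either case $t$ is also the only zero of $f$ in $D$. Let $m=\operatorname{ord}_tf$.

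We show that $t\in a+p^k\mathbb Z_p$. Since $f(\mathbb N)\subset\mathbb Z$, continuity gives $f(\mathbb Z_p)\subset\mathbb Z_p$. Taking limits of difference quotients, every derivative of $f$ maps $\mathbb Z_p$ into $\mathbb Q_p$. So $f(a+p^ky)\in\mathbb Q_p[[y]]$, and its Weierstrass polynomial $W$ lies in $\mathbb Q_p[y]$. But $W$ has only one root:

$$W=(y-y_0)^m,\qquad y_0=(t-a)/p^k\in\mathcal O .$$

The coefficient of $y^{m-1}$ is $-my_0$. Hence $y_0\in\mathbb Q_p\cap\mathcal O=\mathbb Z_p$, as required.

The order $m$ is the number of zeros of $f$ in $D$ counted with multiplicity, which §2.3 computes. Exactly one of the $p$ discs $a+jp^k+p^{k+1}\mathcal O$ contains a zero of $f$, and §2.3 determines which. This gives the next digit of $t$, and the process can be repeated.

**Termination (under $(\mathrm S_p)$).** The function $\widehat Q$ has finitely many zeros in $\mathcal O$. Choose $k$ so large that distinct zeros are more than $p^{-k}$ apart, and every rational zero has the form $b/c$ with $-k\le b\le k$ and $1\le c\le k$.

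A disc $D$ of level $k$ then contains at most one distinct zero. If its count satisfies $n\le1$, the call returns. If $n\ge2$, then $D$ contains a zero of order $n$. By Corollary 4, this zero is rational and passes the test in step 2. So no call at level $k$ reaches step 3, and the algorithm halts. ∎

## 5. Complements

The proof of Theorem 1 is complete. The remarks below connect it with the other formulations in [BOPW] and remove one of its inputs.

**Hensel specifications.** Besides isolating discs, [BOPW] represent a simple zero $t$ of a function $h$ by an integer $y$ with $|h(y)|<|h'(y)|^2$ and $|t-y|<|h'(y)|$. Our output converts to this form.

For a zero $t$ of order $m$, take $h=p^ef^{(m-1)}$, where $e$ is chosen so that $p^eP$ has coefficients in $\mathcal O$. Then $h\in\mathbb Z_p[[x]]$ and $h'(t)\ne0$, so $|h'(t)|$ can be found by approximation. Any integer $y$ with $|y-t|<|h'(t)|^2$ will do, because then $|h(y)|\le|y-t|$ and $|h'(y)|=|h'(t)|\le1$.

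**Avoiding Masser's theorem.** The independence of the $\alpha_i$ was used only for termination and for the test $f\equiv0$. That test can instead be made on the $d$ terms $u_\ell,u_{N+\ell},\dots,u_{(d-1)N+\ell}$.

One may therefore enumerate all finite tuples $\alpha$ in the group generated by the $\lambda_i^N$, together with expressions of the $\lambda_i^N$ as Laurent monomials in $\alpha$, and run the algorithm on all of them in parallel. Every run that halts is correct. Under $(\mathrm S_p)$, a run that uses a basis halts.

**Algebraic sequences.** Suppose $u$ has algebraic values and all $|\lambda_i|=1$. Take a Galois number field containing the $\lambda_i$ and the coefficients of the $q_i$. Replace $f$ by the product of its conjugates under the decomposition group of the chosen prime above $p$. These automorphisms are $p$-adic isometries, so the product has the same form as $f$ and the same zeros in $\mathbb Z_p$. It maps $\mathbb Z_p$ into $\mathbb Q_p$, which is all that §4 needs. So these zeros can be isolated too.

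**The Simultaneous Skolem Problem.** The second theorem of [BOPW] also follows. Two integer linear recurrence sequences are *coprime* if

$$u_n=P_1(n,\beta_1^n,\dots,\beta_s^n),\qquad v_n=P_2(n,\beta_1^n,\dots,\beta_s^n),$$

where the $\beta_i$ are multiplicatively independent algebraic numbers and $P_1,P_2\in R$ are coprime.

**Corollary 5.** *Under the $p$-adic Schanuel conjecture, one can decide whether two coprime sequences have a common integer zero.*

*Proof.* If $P_1=0$, then $P_2$ is a unit and there is no common zero. So let $P_1\ne0$. Choose $p$ and $N$ as in §1.1 for both sequences, and such that $\alpha_i:=\beta_i^N\in U$ for all $i$.

For each $\ell$, the interpolants $f$ of $u$ and $g$ of $v$ come from the polynomials $P_j(NX+\ell,\beta_1^\ell Z_1,\dots,\beta_s^\ell Z_s)$. These are coprime, because the substitution is an automorphism of $R$. By Lemma 3, every common zero of $f$ and $g$ is rational.

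Isolate the zeros of $f$ in $\mathbb Z_p$ by Theorem 1. For each zero $t$, run two searches in parallel. The first approximates $g(t)$ until it is seen to be non-zero. The second looks for a rational zero of $f$ in the class isolating $t$. At least one of them halts. We obtain a finite list of rationals containing all common zeros in $\mathbb Z_p$, and we test the integers in that list directly. ∎
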